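\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\tO}{\widetilde O}
\newcommand{\err}{\mathfrak e}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Normalized solutions beyond the Sobolev exponent]{Normalized concentrating solutions of every mass beyond the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be any smooth function on the flat torus $\T^N$, $N\ge3$. We show that the problem
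\[
-\Delta v+(V(x)+\lambda)v=v^p\ \text{ in }\T^N,\qquad v>0,\qquad \int_{\T^N}v^2\,dx=\rho
\]
has infinitely many smooth solutions $(\lambda,v)$ for every $\rho>0$ and every $p>1+\frac4{N-1}$. This range contains the Sobolev critical exponent and all the supercritical ones, and no smallness, symmetry or non-degeneracy is assumed. As a consequence, quadratic ergodic Mean Field Games on $\T^N$ with aggregative coupling $-\alpha m^q$ have classical solutions for every potential, every $\alpha>0$ and every $q>\frac2{N-1}$. The solutions concentrate, as $\lambda\to+\infty$, on a growing number of slanted subtori. The proof does not invert the linearized operator: resonances are handled by a quantitative Sard lemma and a Borsuk--Ulam argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^N=\R^N/\Z^N$ with $N\ge3$, and let $V\in C^\infty(\T^N)$, $p>1$ and $\rho>0$ be given. This paper deals with the problem
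\begin{equation}\label{P}
\begin{cases}
-\Delta v+(V(x)+\lambda)v=v^p&\text{in }\T^N,\\
v>0,\qquad \displaystyle\int_{\T^N}v^2\,dx=\rho,
\end{cases}
\end{equation}
whose unknowns are the function $v$, a \emph{normalized solution} of mass $\rho$, and the frequency $\lambda\in\R$. Our main interest is in the exponents $p\ge\frac{N+2}{N-2}$, for which the Sobolev embedding gives no compactness.

\subsection{Motivations}

Solutions of \eqref{P} are profiles of standing waves of the focusing nonlinear Schr\"odinger equation. They also describe the stationary equilibria of a Mean Field Game (MFG), in the sense of \cite{LL,HMC}, whose players are attracted by crowded places. With quadratic Hamiltonian, these equilibria solve
\begin{equation}\label{MFG}
\begin{cases}
-\nu\Delta u+\frac12|\nabla u|^2=\lambda+V(x)-\alpha m^q&\text{in }\T^N,\\
-\nu\Delta m-\diverg(m\nabla u)=0&\text{in }\T^N,\\
m>0,\qquad\int_{\T^N}m\,dx=1,
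\end{cases}
\end{equation}
where $\nu,\alpha,q>0$. Indeed, suppose that $v$ solves \eqref{P} with potential $V/(2\nu^2)$, frequency $\lambda/(2\nu^2)$ and
\begin{equation}\label{HC}
p=2q+1,\qquad \rho=\Big(\frac{\alpha}{2\nu^2}\Big)^{1/q}.
\end{equation}
Then $m=v^2/\rho$ and $u=-\nu\log m$ solve \eqref{MFG}.

The basic question is whether a smooth equilibrium survives when the aggregation is strong. Cirant \cite{Ci}, who allows more general Hamiltonians, solved \eqref{MFG} for $q<\frac2N$, and for $\frac2N\le q<\frac2{N-2}$ when $\alpha$ is small. He also proved that for $q>\frac2{N-2}$ the system in $\R^N$ with $V\equiv0$ has no regular solution of finite energy. Cirant, Cosenza and Verzini \cite{CCV} reached the exponent $\frac2{N-2}$ for the Neumann problem, again under smallness conditions. Beyond this exponent, \eqref{MFG} has the constant solution if $V$ is constant, and it can be solved by local bifurcation if $\alpha$ is small. We know of no existence result there for general data.

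The picture for normalized solutions is similar. On bounded domains with $p>1+\frac4N$, the first results concerned small masses or special domains \cite{NTV,PV}. Recently Soave \cite{So} obtained Dirichlet solutions of every mass in the ball for $p<\frac{N+2}{N-2}$, and asked what happens for larger exponents. For those, J.~Wang and Yin \cite{WY} showed that the masses of radial solutions are bounded. Q.~Wang and Chang \cite{WC} then obtained every mass on bounded Lipschitz domains, up to and including the Sobolev exponent. The infinite families of \cite{So,WC} consist of sign-changing solutions, so they do not give equilibria of a game.

Our starting point is the work of Pellacci, Pistoia, Vaira and Verzini \cite{PPVV}. They regard $\eps=\lambda^{-1/2}$ as a singular perturbation parameter and find positive normalized solutions concentrating at one point. A spike exists only for $p<\frac{N+2}{N-2}$, and its mass is of order $\eps^{N-\frac4{p-1}}$. Thus their method restricts both the exponent and the mass. We remove both restrictions on the torus, by concentrating on sets of positive dimension and diverging volume.

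\subsection{Main results}

\begin{theorem}\label{main}
Let $N\ge3$, $V\in C^\infty(\T^N)$, $p>1+\frac4{N-1}$ and $\rho>0$. Then \eqref{P} has infinitely many smooth solutions. More precisely, for every $s>0$ there is $\Lambda_0$ such that, for every $\Lambda\ge\Lambda_0$, problem \eqref{P} has a smooth solution $(\lambda,v)$ with
\[
\Lambda<\lambda<\Lambda+\Lambda^{-s}.
\]
\end{theorem}

By \eqref{HC}, the Sobolev exponent is therefore not a threshold for the existence of regular equilibria on the torus.

\begin{corollary}\label{coro}
Let $N\ge3$, $V\in C^\infty(\T^N)$, $\nu>0$, $\alpha>0$ and $q>\frac2{N-1}$. Then \eqref{MFG} has smooth solutions $(u_n,m_n,\lambda_n)$ with $\lambda_n\to+\infty$. In particular this holds for every $q\ge\frac2{N-2}$.
\end{corollary}

To describe the solutions, fix an integer $j$ such that
\begin{equation}\label{j}
2\le j\le N-1,\qquad d:=j-\frac4{p-1}\in(0,2).
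\end{equation}
For instance, one can take the least $j\ge2$ exceeding $\frac4{p-1}$. The inequality $d<2$ says that $p$ is Sobolev subcritical in $\R^j$. Hence there is a unique positive radial solution $U\in H^1(\R^j)$ of $-\Delta U+U=U^p$, see \cite{Kw}. We set $\sigma=\int_{\R^j}U^2$.

\begin{theorem}\label{profile}
The solutions in Theorem \ref{main} can be chosen with the following property. For each of them there is a finite disjoint union $\Gamma$ of flat subtori of codimension $j$ such that, as $\Lambda\to+\infty$,
\[
\big\|\lambda^{-\frac1{p-1}}v-U\big(\sqrt\lambda\,\dist(\cdot,\Gamma)\big)\big\|_\infty\to0,\qquad
\lambda^{-d/2}\,\mathcal H^{N-j}(\Gamma)\to\frac\rho\sigma,
\]
and $v^2\,dx\rightharpoonup\rho\,dx$ as measures.
\end{theorem}

Without a mass constraint, concentration on submanifolds has been widely studied, see \cite{MaMo,MM,dPKW,MSY}. In those works the submanifold is fixed and non-degenerate, or it is the boundary of the domain. The linearized operator has many small eigenvalues, and it is inverted after discarding the resonant values of $\eps$. From them we borrow the approximations of arbitrary order, and the observation that the small eigenvalues move monotonically with $\eps$. For radial normalized solutions concentrating on spheres, see \cite{GT}.

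Our situation is as degenerate as possible. We use subtori so slanted that the averages of $V$ over all their translates agree up to $O(\eps^\infty)$. Every position is then an approximate solution, and the position of the true one cannot be predicted. Since the small eigenvalues depend on the position, we cannot exclude resonances by choosing $\eps$. Moreover, the mass constraint ties $\eps$ to the volume of $\Gamma$. The proof has three ingredients.
\begin{enumerate}
\item By mixing several slopes, we match the mass $\rho$ to any prescribed order, for every small $\eps$ (Lemma \ref{tuning}). This makes $\eps$ a free parameter again.
\item For most $\eps$, a resonance can occur only where it is moved by translating the subtorus (Proposition \ref{transv}). This is a quantitative counterpart of the Mourre estimate of G\'erard and Nier \cite{GN}. We prove it by semi-algebraic approximation, in the spirit of Yomdin \cite{Yo}.
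\item The reduced energy is almost even in the variables normal to the approximate solutions. Together with (2), this forces a critical point (Lemma \ref{topo}). The device of deforming and reflecting comes from the theory of perturbations from symmetry \cite{BB,St,Ra}. As for the spikes in \cite{LNW}, collisions are excluded because they lower the energy.
\end{enumerate}
The flat geometry and the quadratic Hamiltonian are essential to this construction. We make no claim about bounded domains, or about the Sobolev subcritical exponents $p\le1+\frac4{N-1}$.

Section \ref{sec:approx} introduces the approximate solutions and Section \ref{sec:lin} studies the linearization around one of them. Theorems \ref{main} and \ref{profile} are proved in Section \ref{sec:torus}. The construction of the profile to all orders is in the Appendix.

\section{The approximate solutions}\label{sec:approx}

We use the following known facts \cite{Kw,We}. As $|Y|\to\infty$, the function $|Y|^{(j-1)/2}e^{|Y|}U(Y)$ has a positive limit and $U'/U\to-1$. By interior estimates, every derivative of $U$ is then $O(U)$. The operator
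\[
L_0=-\Delta_Y+1-pU^{p-1}\quad\text{on }L^2(\R^j)
\]
has exactly one negative eigenvalue $-\nu_0$, which is simple, with normalized eigenfunction $Z$. Its kernel is spanned by $\partial_1U,\dots,\partial_jU$, and the rest of its spectrum is bounded below by a positive constant.

Our large parameter is an integer $R$. We put $\gamma=\min\{1,p-1\}$ and
\begin{equation}\label{eps}
\eps=tR^{-b},\qquad t\in[1,2],\qquad b=\max\Big\{8j,\frac{j+4}d\Big\}.
\end{equation}
All statements are meant for $R$ large, uniformly in the other parameters. A quantity is \emph{negligible} if it is $O(R^{-n})$ for every $n$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and products, and
\[
S(u)=-\eps^2\Delta u+(1+\eps^2V)u-u^p .
\]
We fix a smooth cut-off $\chi_0$ on $\R^j$, equal to $1$ for $|Y|\le1$ and to $0$ for $|Y|\ge2$.

\subsection{Concentration on one subtorus}

For a \emph{slope} $\tau\in[1,2]$ define $\pi_\tau:\R^N\to\R^j$ by
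\[
\pi_\tau(x)=(Rx_1-x_2,\ \dots,\ Rx_{j-1}-x_j,\ R\tau x_j-x_{j+1}).
\]
Its kernel $F$ has the orthogonal basis $\omega,e_{j+2},\dots,e_N$, where
\[
\omega=(R^{-j},\dots,R^{-1},\tau,0,\dots,0).
\]
Orthonormalizing the rows of $\pi_\tau$ gives an isometry $\mathsf O:\R^j\to F^\perp$. Its $\tau$-derivatives are bounded uniformly in $R$, and $\frac R2|Y|\le|\pi_\tau\mathsf OY|\le3R|Y|$. We denote by $m_F$ the orthogonal projection of a vector $m$ on $F$, and by $\nabla_F$, $\Delta_F$ the gradient and the Laplacian along $F$.

\begin{lemma}\label{div}
If $m\in\Z^N$ and $0<|m|\le R/4$, then $|m_F|\ge R^{-j}/6$ and $\big|\partial_\tau^n|m_F|^2\big|\le C_n|m_F|^2$ for all $n$.
\end{lemma}

\begin{proof}
We have $|m_F|^2=(m\cdot\omega)^2/|\omega|^2+\sum_{i\ge j+2}m_i^2$. If $m_1=\dots=m_{j+1}=0$ the claim is clear. Otherwise let $i\le j+1$ be the largest index with $m_i\ne0$. Since $\sum_{l<i}\omega_l\le2\omega_i/R$, we get $|m\cdot\omega|\ge\frac12|m_i|\omega_i$. This gives the first bound. It also gives $|\partial_\tau(m\cdot\omega)|=|m_{j+1}|\le2|m\cdot\omega|$, and the second bound follows.
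\end{proof}

In the coordinates $x=z+\eps\mathsf OY$, with $z$ in a translate of $F$, the operator $S$ becomes
\[
\mathcal E(W)=-\Delta_YW-\eps^2\Delta_FW+\big(1+\eps^2V(z+\eps\mathsf OY)\big)W-W^p .
\]
We treat all the translates at once by letting $z$ range over $\T^N$. The next result is proved in the Appendix.

\begin{proposition}\label{W}
There is a smooth function $W=U(Y)\big(1+g(t,\tau,z,Y)\big)$ on $[1,2]^2\times\T^N\times\R^j$, depending on $R$, with the following property. For every $n$ and every derivative $\partial^\beta$ in $(t,\tau,z,Y)$, including $\beta=0$, if $R$ is large then
\[
|\partial^\beta g|\le\eps^{1/2},\qquad|\partial^\beta\mathcal E(W)|\le R^{-n}e^{-|Y|/2}.
\]
\end{proposition}

Now let $\tau\in\mathcal T=\{1+l/R:\ l=0,\dots,R\}$. Then $\pi_\tau$ maps $\T^N$ onto $\T^j$, and for $\xi\in\T^j$ we set $\Sigma=\Sigma_{\tau,\xi}=\pi_\tau^{-1}(\xi)$. This is a connected flat subtorus tangent to $F$. It is isometric to the product of $\T^{N-j-1}$ and a circle of length $R^j|\omega|$. Our approximate solution is
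\begin{equation}\label{w}
w(x)=w_{\tau,\xi}(x)=\sum_{\substack{(z,Y)\in\Sigma\times\R^j\\ z+\eps\mathsf OY=x}}W(t,\tau,z,Y),\qquad x\in\T^N .
\end{equation}
We also put
\[
y(x)=\frac{\dist(x,\Sigma)}\eps,\qquad \mu(t,\tau)=|\omega|\int_{\T^N\times\R^j}W^2\,dz\,dY .
\]

\begin{lemma}\label{tube}
The following hold.
\begin{itemize}
\item[(i)] $C^{-1}U(y)\le w\le CU(y)$, and $w-U(y)\to0$ uniformly. Moreover $|\partial_x^\beta w|\le C_\beta\eps^{-|\beta|}w$ and $|\partial_{t,\xi}^\beta w|\le R^{C_\beta}w$.
\item[(ii)] $S(w)$ and its first derivatives in $(t,\xi)$ are negligible.
\item[(iii)] $\|w\|^2-\eps^jR^j\mu(t,\tau)$ and its first derivatives in $(t,\xi)$ are negligible.
\end{itemize}
\end{lemma}

\begin{proof}
The points $Y$ in \eqref{w} are the solutions of $\eps\pi_\tau\mathsf OY\in\pi_\tau x-\xi+\Z^j$. They form a translated lattice with minimal distance at least $1/(3\eps R)$ and covering radius at most $C/(\eps R)$, and $y=\min|Y|$. Thus a bounded number of terms dominate the sum, and all the terms but one have $|Y|\ge1/(6\eps R)$. Now (i) and (ii) follow from Proposition \ref{W} and the identity
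\[
S(w)=\sum\mathcal E(W)+\sum W^p-\Big(\sum W\Big)^p .
\]
In the same way, $\|w\|^2=\eps^j\int_\Sigma\int_{\R^j}W^2$ up to negligible terms. The function $z\mapsto\int W^2dY$ and its $t$-derivative are bounded in every $C^n$. Only its Fourier modes with $m_F=0$ contribute to the integral over $\Sigma$. By Lemma \ref{div} these have $m=0$ or $|m|>R/4$, which proves (iii).
\end{proof}

Let us set
\[
L=-\eps^2\Delta+1+\eps^2V-pw^{p-1},\qquad \dot w=t\partial_tw-\frac2{p-1}w .
\]
We have $t\partial_tS(w)=L(t\partial_tw)+2(S(w)+w^p-w)$ and $Lw=S(w)-(p-1)w^p$. So Lemma \ref{tube} shows that
\begin{equation}\label{jacobi}
\begin{gathered}
L\nabla_\xi w,\qquad L\dot w-2w,\qquad\langle w,\nabla_\xi w\rangle\qquad\text{are negligible},\\
\langle w,\dot w\rangle=\big(\tfrac d2+o(1)\big)\|w\|^2 .
\end{gathered}
\end{equation}

\subsection{The prescribed mass}

\begin{lemma}\label{tuning}
Let $K\ge2$ be an integer. For $R$ large and every $t\in[1,2]$ there are an integer $k$ with $2\le k\le\eps^{-2}$ and slopes $\tau_1,\dots,\tau_k\in\mathcal T$ such that
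\[
\Big|\sum_{i=1}^k\|w_{\tau_i,\xi_i}\|^2-\rho\eps^{\frac4{p-1}}\Big|\le R^{-K}\qquad\text{for all }\xi_1,\dots,\xi_k\in\T^j .
\]
Moreover, there are $\xi_1^*,\dots,\xi_k^*$ for which the subtori $\Sigma_{\tau_i,\xi_i^*}$ have mutual distances at least $c_K\eps^{d/j}$, with $c_K>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{W},
\[
\mu(t,\tau)=\sigma\Big(\tau+\frac1{2R^2\tau}\Big)+O(R^{-4}),
\]
and this expansion can be differentiated in $\tau$ any number of times. The finite difference
\[
\delta_n=\sum_{l=0}^n(-1)^{n-l}\binom nl\mu\Big(t,1+\frac lR\Big)
\]
is $R^{-n}$ times a value of $\partial_\tau^n\mu$. Hence $|\delta_0|$, $|\delta_1|$ and $|\delta_n|$, $2\le n\le K$, have exact orders $1$, $R^{-1}$ and $R^{-n-2}$.

Put $\rho_R=\rho\eps^{-d}R^{-j}$, so that $\rho_R\ge cR^4$ by \eqref{eps}. Divide $\rho_R$ by $\sum_{l=0}^K\mu(t,1+l/R)$, with integer quotient $k'$ and bounded remainder. Divide this remainder by $\delta_0$, the new remainder by $\delta_1$, and so on up to $\delta_K$. These further quotients are all $O(R^3)$. Expanding the $\delta_n$, we find positive integers $k_l=k'+O(R^3)$ with
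\[
\sum_{l=0}^Kk_l\,\mu\Big(t,1+\frac lR\Big)=\rho_R+O(R^{-K-2}).
\]
We take $k_l$ subtori of slope $1+l/R$. Then $k\le C\rho_R\le\eps^{-2}$, and the first claim follows from Lemma \ref{tube}(iii).

For the $l$-th slope, choose $k_l$ points of $\T^j$ at mutual distances at least $c\rho_R^{-1/j}$, with first coordinate in $[\frac{2l}{2K+2},\frac{2l+1}{2K+2}]$. As $\pi_\tau$ is $3R$-Lipschitz, the corresponding subtori are at least $c\eps^{d/j}$ apart. Since $j\ge2$, the first component of $\pi_\tau$ does not depend on $\tau$. Therefore subtori of different slopes are at least $c/R\ge c\eps^{d/j}$ apart.
\end{proof}

\section{The linearized problem}\label{sec:lin}

In this section $w=w_{\tau,\xi}$. Let $\Pi$ be the orthogonal projection of $L^2(\T^N)$ onto the span of the components of $\nabla_\xi w$, and let $\widehat L=L+\Pi$. Differentiating \eqref{w}, we see that the range of $\Pi$ is spanned by the sums $T_l=\sum D_lW$, where
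\begin{equation}\label{D}
D_l=\partial_{Y_l}-\eps(\mathsf Oe_l)\cdot\nabla_z,\qquad l=1,\dots,j .
\end{equation}
Since $D_lW=\partial_lU+O(\eps^{1/2}U)$, the Gram matrix of the $T_l$ is $\eps^j|\Sigma|(c\,\mathrm{Id}+o(1))$ with $c>0$. Hence every derivative of $\Pi$ in $(t,\xi)$ is bounded by a power of $R$, and $L\Pi$ is negligible by \eqref{jacobi}.

\subsection{The small eigenvalues}

\begin{lemma}\label{mono}
There is $M_0$ such that, if $\|\phi\|=1$ and $\|\widehat L\phi\|\le R^{-M_0}$, then $\langle(\partial_t\widehat L)\phi,\phi\rangle\ge\nu_0/2$.
\end{lemma}

\begin{proof}
From $\Pi\phi=\Pi\widehat L\phi-\Pi L\phi$ we get $\|\Pi\phi\|+\|L\phi\|\le5R^{-M_0}$. As $\partial_t\Pi=(\partial_t\Pi)\Pi+\Pi\,\partial_t\Pi$, we have $\langle(\partial_t\Pi)\phi,\phi\rangle=o(1)$ if $M_0$ is large. So it is enough to prove that $\langle t(\partial_tL)\phi,\phi\rangle\to2\nu_0$.

\emph{Step 1: localization.} The integral of $\eps^2|\nabla\phi|^2+\phi^2$ is bounded. Test $L\phi$ against $\phi$ times the square of a cut-off which vanishes for $y\le R/2$ and equals $1$ for $y\ge R$. This shows that the region $y\ge R$ contributes $o(1)$ to that integral. The coordinates $(z,Y)\in\Sigma\times\R^j$ are injective for $|Y|\le2R$, and $\varphi=\eps^{j/2}\chi_0(Y/R)\phi$ satisfies
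\begin{equation}\label{cyl}
\|\varphi\|\to1,\qquad\|(L_0-\eps^2\Delta_\Sigma)\varphi\|\to0\qquad\text{in }L^2(\Sigma\times\R^j).
\end{equation}

\emph{Step 2: the translation modes.} Let $\beta_l(z)=\int\varphi\,D_lW\,dY$. We test $L\phi$ against $h(z)\chi_0(Y/R)D_lW$. Since $L(\chi_0(Y/R)D_lW)$ is negligible and $\nabla_FD_lW=O(\eps^{1/2}U)$, we obtain
\[
\Big|\int_\Sigma\beta_l\,\Delta_\Sigma h\Big|\le C\eps^{1/2}\|\nabla h\|+C\eps^{-2}R^{-M_0}\|h\| .
\]
Let $\bar\beta_l$ be the mean of $\beta_l$, and choose $h$ of mean zero with $\Delta_\Sigma h=\beta_l-\bar\beta_l$. The first positive eigenvalue of $-\Delta_\Sigma$ is at least $cR^{-2j}$, so
\[
\|\beta_l-\bar\beta_l\|\le C\eps^{1/2}R^j+C\eps^{-2}R^{2j-M_0}\to0
\]
for $M_0$ large. Also $\|\bar\beta_l\|_{L^2(\Sigma)}\le C\|\Pi\phi\|+o(1)\to0$. Thus the component of $\varphi$ along $\ker L_0$ tends to zero in $L^2$.

By \eqref{cyl}, so does the component in the positive subspace of $L_0$. Each component satisfies the approximate equation in \eqref{cyl}, so these two components tend to zero together with their gradients $(\nabla_Y,\eps\nabla_\Sigma)$. The remaining one is $\beta_0(z)Z(Y)$, with $\|\beta_0\|\to1$ and $\eps^2\|\nabla\beta_0\|^2\to\nu_0$.

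\emph{Step 3: the derivative.} When $t$ varies and $x$ is fixed, $z$ is fixed and $t\partial_tY=-Y$. Hence $-t\partial_t(w^{p-1})$ equals $Y\cdot\nabla(U^{p-1})+o(1)$ for $y\le2R$, and it is $o(1)$ elsewhere. Therefore
\[
\langle t(\partial_tL)\phi,\phi\rangle\to2\nu_0+2\int|\nabla Z|^2+p\int Y\cdot\nabla(U^{p-1})Z^2 .
\]
The last two terms cancel, because $\langle L_0Z,Z\rangle$ is stationary under $L^2$-preserving dilations of $Z$.
\end{proof}

\subsection{The resonant case}

We need a Sard lemma whose constants depend polynomially on the size of the matrices.

\begin{lemma}\label{sard}
There is an integer $C_j$, depending only on $j$, with the following property. Let $A(t,\xi)$ be a real symmetric $n\times n$ matrix whose entries are polynomials of degree at most $D\ge1$, and let $P\ge1$. Assume that on $[1,2]\times[0,1]^j$ the first and second partial derivatives of $A$ have norm at most $P$, and that
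\begin{equation}\label{H}
|a|=1,\quad|Aa|\le1/P\quad\Longrightarrow\quad\langle(\partial_tA)a,a\rangle\ge1/P .
\end{equation}
For $\eta>0$, let $B_\eta$ be the set of $t\in[1,2]$ such that
\begin{equation}\label{bad}
|Aa|+|\langle(\nabla_\xi A)a,a\rangle|\le\eta
\end{equation}
for some $\xi\in[0,1]^j$ and some unit vector $a$. Then $|B_\eta|\le(2nDP)^{C_j}\eta^{1/6}$.
\end{lemma}

We use two facts from real algebraic geometry \cite[Chapters 5 and 11]{BPR}. First, a semi-algebraic function of one variable is smooth outside a finite set. Second, suppose that a subset of $\R$ is defined by a first order formula involving at most $J\ge2$ real polynomials, of degree at most $J$. Then it has at most $J^C$ connected components, where $C$ depends only on the number of quantifiers. This is the bound given by cylindrical decomposition.

\begin{proof}
Constants depend only on $j$. Put $h=\eta^{1/6}$. We may assume $h\le cP^{-3}$ with $c$ small, since otherwise the claim is trivial. Let $\mathcal B$ be the compact set of the points $(t,\xi)\in[1,2]\times[0,1]^j$ at which no vector $\mathbf v\in[-1/h,1/h]^j$ makes
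\begin{equation}\label{mourre}
\mathbf v\cdot\nabla_\xi A+h^{-9}A^2-h\,\mathrm{Id}
\end{equation}
positive definite. Outside $\mathcal B$, \eqref{bad} would give $h<jh^5+h^3$, which is false. So $B_\eta$ is contained in the projection $B$ of $\mathcal B$ on the $t$-axis.

For $t\in B$, let $\xi(t)$ be the lexicographically least point with $(t,\xi(t))\in\mathcal B$. The positivity of \eqref{mourre} is expressed by $n$ minors of degree at most $3nD$. For each sign vector in $\{-1,0,1\}^j$, consider the open set of the $t$ near which $\xi$ is defined and of class $C^2$, with $\xi''$ having those signs. This set is defined by a formula with a bounded number of quantifiers. Hence, up to a finite set, $B$ is the union of at most $(2nD)^C$ intervals on which each component of $\xi$ is $C^2$ and either convex or concave.

Remove a segment of length $h$ from both ends of one of these intervals, and call $I$ what is left, if anything. It suffices to prove $|I|\le CnP^3h$. Since $0\le\xi_l\le1$, convexity or concavity gives $|\xi_l'|\le1/h$ on $I$ and $\int_I|\xi_l''|\le2/h$. So $\mathsf M(t)=A(t,\xi(t))$ satisfies
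\[
\|\mathsf M'\|\le CP/h,\qquad\int_I\|\mathsf M''\|\le CP/h^2 .
\]
Let $\Phi(x)=\sqrt{x^2+h^6}$. In an eigenbasis of $\mathsf M$, with eigenvalues $x_i$,
\[
\frac{d^2}{dt^2}\tr\Phi(\mathsf M)=\tr\big(\Phi'(\mathsf M)\mathsf M''\big)+\sum_{i,l}\frac{\Phi'(x_i)-\Phi'(x_l)}{x_i-x_l}\,(\mathsf M'_{il})^2,
\]
where the quotient means $\Phi''(x_i)$ if $x_i=x_l$. All the quotients are nonnegative, and they are at least $1/(3h^3)$ when $|x_i|,|x_l|\le h^3$. Let $E(t)$ be the spectral projection of $\mathsf M(t)$ on $[-h^3,h^3]$. Integrating over $I$ and using $|\Phi'|\le1$, we get
\begin{equation}\label{wegner}
\int_I\|E\mathsf M'E\|^2\,dt\le CnPh .
\end{equation}

We claim that $\|E\mathsf M'E\|\ge1/(2P)$ on $I$. If not, take $\mathbf v=-\xi'(t)$. The matrix $\mathbf v\cdot\nabla_\xi A=\partial_tA-\mathsf M'$ has norm at most $jP/h$, and by \eqref{H} its quadratic form is at least $1/(2P)$ on unit vectors in the range of $E$. For $a\ne0$, with $a_0=Ea$ and $a_1=a-a_0$, it follows that
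\[
\big\langle(\mathbf v\cdot\nabla_\xi A+h^{-9}A^2)a,a\big\rangle\ge\frac{|a_0|^2}{4P}+\Big(\frac1{h^3}-\frac{jP}h-\frac{4j^2P^3}{h^2}\Big)|a_1|^2>h|a|^2 .
\]
This contradicts $(t,\xi(t))\in\mathcal B$. The claim and \eqref{wegner} give $|I|\le CnP^3h$.
\end{proof}

Let $H$ be the space of real trigonometric polynomials with frequencies $|m|\le R^{2b}$, and let $Q$ be the orthogonal projection onto $H$. We put $\cK=1-\eps^2\Delta$, and we denote by $H^{2n}_\eps$ the Sobolev space with norm $\|\cK^n\cdot\|$. Every derivative satisfies $|\partial_x^\beta T_l|\le C_\beta\eps^{-|\beta|}w$, so $\Pi$ is uniformly bounded from $L^2$ to each $H^{2n}_\eps$. In particular, $(1-Q)\Pi$ is negligible.

The next estimate takes the place of the invertibility of $L$.

\begin{proposition}\label{transv}
For every $\ell>0$ there is $M$ with the following property. For $R$ large and all $t\in[1,2]$ outside a set of measure at most $R^{-\ell}$,
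\begin{equation}\label{key}
\|\phi\|^2\le R^M\Big(\|L\phi\|^2+\|\Pi\phi\|^2+\big|\langle(\nabla_\xi L)\phi,\phi\rangle\big|\Big)
\end{equation}
for all $\tau\in\mathcal T$, $\xi\in\T^j$ and $\phi\in H^2(\T^N)$.
\end{proposition}

\begin{proof}
Fix $\tau$ and let $A_0(t,\xi)=Q\widehat L|_H$. The dimension of $H$ and each $C^n$ norm of $A_0$ are bounded by powers of $R$. Below, the exponents $C$ do not depend on $M$.

We first compare $A_0$ with $\widehat L$. Write $\widehat L=\cK-\mathcal V$. By Lemma \ref{tube}(i), $\mathcal V$ is uniformly bounded on each $H^{2n}_\eps$. Let $\|\phi\|=1$, and suppose that either $\widehat L\phi=h$, or $\phi\in H$ and $A_0\phi=h$. We iterate $n$ times the identity $\phi=\cK^{-1}(h+\mathcal V\phi)$, with $Q\mathcal V$ in place of $\mathcal V$ in the second case. This splits $\phi$ into a function of $L^2$ norm $O(\|h\|)$ and a function bounded in $H^{2n}_\eps$. Therefore
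\begin{equation}\label{tail}
\|(1-Q)\phi\|+\|(1-Q)\mathcal V\phi\|\le C_n\big(\|h\|+R^{-2nb}\big)\qquad\text{for every }n .
\end{equation}
In the second case $\widehat L\phi=h-(1-Q)\mathcal V\phi$. So Lemma \ref{mono} gives
\begin{equation}\label{H0}
a\in H,\quad\|a\|=1,\quad\|A_0a\|\le R^{-M_0-1}\quad\Longrightarrow\quad\langle(\partial_tA_0)a,a\rangle\ge\nu_0/2 .
\end{equation}

Now let $\eta=R^{-M/3}$ and $D=\lceil\eta^{-1/(12C_j)}\rceil$. By Jackson's theorem \cite{BBL}, a function of unit $C^{n+2}$ norm on a cube is within $C_nD^{-n}$, in $C^2$, of a polynomial of degree $D$. Taking $n=24C_j$, we find a symmetric polynomial matrix $A$ of degree $D$ with $\|A-A_0\|_{C^2}\le R^C\eta^2$. If $M$ is large, \eqref{H0} shows that Lemma \ref{sard} applies to $A$ with $P=R^C$. Thus $|B_\eta|\le R^C\eta^{1/12}$.

Suppose that \eqref{key} fails for some $\xi$ and some $\phi$ with $\|\phi\|=1$. Then $\|L\phi\|$, $\|\Pi\phi\|$ and $|\langle(\nabla_\xi L)\phi,\phi\rangle|$ are at most $R^{-M/2}$. Note that $A_0Q\phi=Q\widehat L\phi+Q\mathcal V(1-Q)\phi$, that $\|\nabla_\xi\widehat L\|\le R^C$, and that $|\langle(\nabla_\xi\Pi)\phi,\phi\rangle|\le R^C\|\Pi\phi\|$. By \eqref{tail}, the vector $a=Q\phi/\|Q\phi\|$ satisfies
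\[
\|Aa\|+|\langle(\nabla_\xi A)a,a\rangle|\le R^{C-M/2}+R^C\eta^2\le\eta .
\]
Hence $t\in B_\eta$. We conclude by summing over the $R+1$ slopes and taking $M$ large.
\end{proof}

\section{The problem with prescribed mass}\label{sec:torus}

Fix $\ell$, take $M$ from Proposition \ref{transv}, and let $t$ be a value for which \eqref{key} holds. Let $K$ be a large integer, to be fixed at the end, and put
\[
r=R^{-K/2}.
\]
We write $A\lesssim B$ if $A\le R^CB$ for $R$ large, \emph{with $C$ independent of $K$}, and $A=\tO(B)$ if $|A|\lesssim B$. For $K$ large, a positive power of $r$ absorbs any such factor $R^C$.

Take $\tau_1,\dots,\tau_k$ from Lemma \ref{tuning}, and note that $k\lesssim1$. From now on
\[
\xi=(\xi_1,\dots,\xi_k)\in X=(\T^j)^k,\qquad w_i=w_{\tau_i,\xi_i},\qquad w=\sum_iw_i,\qquad\dot w=\sum_i\dot w_i .
\]
The objects $\Sigma_i$, $y_i$, $L_i$, $\Pi_i$ refer to $w_i$, while $L=-\eps^2\Delta+1+\eps^2V-pw^{p-1}$ refers to the sum.

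\subsection{The reduced problem}

We measure the interaction by the smooth function
\[
\Theta(\xi)=\sum_{i\ne l}\int_{\T^N}w_i^pw_l .
\]
Lemma \ref{tube}(i) and the asymptotics of $U$ give
\begin{equation}\label{Theta}
\Theta\lesssim\max_{i\ne l}e^{-\dist(\Sigma_i,\Sigma_l)/\eps}\lesssim\Theta,\qquad|\nabla\Theta|\lesssim\Theta .
\end{equation}
For the second inequality, integrate over a ball of radius $\eps$ centred at a point of $\Sigma_i$ closest to $\Sigma_l$. In particular $e^{-y_i-y_l}\lesssim\Theta$ for $i\ne l$. Since $d<j$, the value $\Theta(\xi^*)$ is negligible.

Assume that $\Theta(\xi)\le4r^2$, and let $w'\ge w''$ be the two largest of the numbers $w_i(x)$. Then $w'w''\lesssim\Theta$, so $w''\lesssim r$ and $w\le U(0)+o(1)$. Expanding the powers of $w$ around $w'$, we get the pointwise bounds
\begin{gather}
(w^{p-1}-w_i^{p-1})w_i\lesssim(w')^{p-1}w''\lesssim r^{1+\gamma},\label{pw1}\\
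\Big|w^{p-1}-\sum_lw_l^{p-1}\Big|+|w^{p-2}-w_i^{p-2}|\,w_i\lesssim(w'')^\gamma\lesssim r^\gamma,\label{pw2}\\
\Big|w^{p+1}-\sum_iw_i^{p+1}-(p+1)\sum_{i\ne l}w_i^pw_l\Big|\lesssim w'(w'')^{1+\gamma}\lesssim r^{2+\gamma}.\label{pw3}
\end{gather}
Note that $w^p-\sum w_i^p=\sum(w^{p-1}-w_i^{p-1})w_i$ and $|\nabla_\xi w_i|+|\dot w_i|\lesssim w_i$. Hence \eqref{pw1}, \eqref{jacobi} and Lemmas \ref{tube} and \ref{tuning} yield, for $i\ne l$,
\begin{equation}\label{errors}
\begin{gathered}
\|S(w)\|_\infty+\|L\Pi_i\|+\|L\dot w-2w\|\lesssim r^{1+\gamma},\qquad\|wS(w)\|_\infty\lesssim\Theta+r^3,\\
\|\Pi_iw\|+\|\Pi_i\Pi_l\|+\big|\|w\|^2-\rho\eps^{\frac4{p-1}}\big|\lesssim r^2,\qquad1\lesssim\langle w,\dot w\rangle .
\end{gathered}
\end{equation}

Choose $G\in C^2(\R)$ with $G''$ bounded and $G(u)=(u^+)^{p+1}/(p+1)$ for $u\le U(0)+1$. For $u\in H^1(\T^N)$ and $|\theta|<1$ set
\[
\mathcal I(u,\theta)=\int_{\T^N}\Big(\frac{\eps^2}2|\nabla u|^2+\frac{1+\eps^2V}2u^2-G(u)\Big)+\frac\theta2\Big(\|u\|^2-\rho\eps^{\frac4{p-1}}\Big).
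\]
By Lemma \ref{tube}(ii), $\sum_i\mathcal I(w_i,0)$ differs from a constant $I_0$ by a negligible amount. The cross terms in the quadratic part of $\mathcal I(w,0)$ add up to $\Theta/2$, up to a negligible amount. By \eqref{pw3}, those coming from $G$ add up to $-\Theta+\tO(r^{2+\gamma})$. So, if $\phi\in H^1$ and $\|\phi\|_\infty+|\theta|\lesssim r$, Taylor's formula and \eqref{errors} give
\begin{equation}\label{expansion}
\mathcal I(w+\phi,\theta)-I_0=-\frac\Theta2+\frac12\langle L\phi,\phi\rangle+\theta\langle w,\phi\rangle+\tO(r^{2+\gamma}).
\end{equation}

As in \cite{AZ}, we eliminate only the high frequencies. For $\xi\in X$ and $\zeta=(a,\theta)\in H\times(-1,1)$ let
\[
f(\xi,\zeta)=\min_{\psi\in H^1,\ Q\psi=0}\mathcal I(w+a+\psi,\theta)+\frac12\sum_i\|\Pi_ia\|^2-I_0 .
\]
Since $\cK\ge R^{2b}$ on the kernel of $Q$, the minimization is uniformly convex. The minimizer $\psi$ is unique and locally Lipschitz in $(\xi,\zeta)$, and $f$ is locally $C^{1,1}$. Put $\phi=a+\psi$ and $\mathcal F=\partial_u\mathcal I(w+\phi,\theta)$, so that $\mathcal F\in H$. Then
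\begin{equation}\label{grad}
\begin{gathered}
\nabla_af=\mathcal F+Q\sum_i\Pi_ia,\qquad\partial_\theta f=\frac12\Big(\|w+\phi\|^2-\rho\eps^{\frac4{p-1}}\Big),\\
\nabla_{\xi_i}f=\langle\mathcal F,\nabla_{\xi_i}w_i\rangle+\langle(\nabla_{\xi_i}\Pi_i)a,\Pi_ia\rangle .
\end{gathered}
\end{equation}

\begin{proposition}\label{reduced}
Let $\Xi=\Theta(\xi)+\|a\|^2+\theta^2$, and let $K$ be large. On the set $\{\Xi\le4r^2\}$ we have $\|\phi\|_\infty\lesssim r$, and:
\begin{itemize}
\item[(i)] $|f(\xi,\zeta)-f(\xi,-\zeta)|+|f(\xi,0)+\Theta/2|\lesssim r^{2+\gamma}$;
\item[(ii)] $\Xi\lesssim|\nabla_\xi f|+r|\nabla_\zeta f|+f^-+r^{2+\gamma}$, where $f^-=\max\{-f,0\}$;
\item[(iii)] if $\nabla f=0$, then $\lambda=(1+\theta)\eps^{-2}$ and $v=\eps^{-\frac2{p-1}}(w+\phi)$ give a smooth solution of \eqref{P}.
\end{itemize}
\end{proposition}

\begin{proof}
The equation for $\psi$ is $\cK\psi=(1-Q)h$, where
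\[
h=G'(w+\phi)-G'(w)-(\eps^2V+\theta)\phi-\theta w-S(w).
\]
We have $\|a\|_\infty\lesssim r$, so $|h|\le C|\psi|+\tO(r)$. As $\cK\ge R^{2b}$ on $\ker Q$, this gives $\|\psi\|\lesssim r$, and then $\|Qh\|_\infty\lesssim r$. Thus $|\cK\psi|\le C|\psi|+\tO(r)$ pointwise, and finitely many elliptic estimates give $\|\phi\|_\infty\lesssim r$. In particular the truncation in $G$ is not active. For $\zeta=0$ the same argument gives $\|\phi\|_\infty+\|\cK\phi\|_\infty\lesssim r^{1+\gamma}$.

\emph{Proof of} (i). The estimate of $f(\xi,0)$ follows from \eqref{expansion} and the last bound. For the other one, use $-\psi$ as a competitor at $-\zeta$. By \eqref{expansion}, $f(\xi,-\zeta)\le f(\xi,\zeta)+\tO(r^{2+\gamma})$, and we can exchange $\zeta$ and $-\zeta$.

\emph{Proof of} (ii). Call $\err$ the right hand side. We may assume $\err\le r^2$, so that $(\err/r)^2\le\err$. Note also that $r^{1+\gamma}\le\err/r$. We have
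\begin{equation}\label{F}
\mathcal F=S(w)+L\phi+\theta(w+\phi)-\mathcal N,\qquad\mathcal N=\big((w+\phi)^+\big)^p-w^p-pw^{p-1}\phi .
\end{equation}
Treating separately the cases $|\phi|\le w/2$ and $|\phi|>w/2$, one finds
\begin{equation}\label{N}
|\mathcal N|\le C|\phi|^{1+\gamma},\qquad w\Big|\mathcal N-\frac{p(p-1)}2w^{p-2}\phi^2\Big|\le C|\phi|^{2+\gamma}.
\end{equation}

\emph{Step 1: the derivatives in $\zeta$.} Recall that $(1-Q)\Pi_i$ is negligible, and hence so is $\Pi_ia-\Pi_i\phi$. From \eqref{grad}, \eqref{F} and \eqref{errors} we get
\[
\Big\|L\phi+\theta w+\sum_i\Pi_i\phi\Big\|+|\langle w,\phi\rangle|\lesssim\err/r .
\]
Applying $\Pi_i$ to the function in the first term gives $\|\Pi_i\phi\|\lesssim\err/r$. Multiplying it by $\dot w$ then gives $|2\langle w,\phi\rangle+\theta\langle w,\dot w\rangle|\lesssim\err/r$. Therefore
\begin{equation}\label{step1}
|\theta|+\|L\phi\|+\|\Pi_i\phi\|+\|\Pi_ia\|\lesssim\err/r .
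\end{equation}
Now \eqref{expansion} reads $f=-\Theta/2+\tO(\err)$. Since $-f\le\err$, we obtain
\begin{equation}\label{step1b}
\Theta\lesssim\err .
\end{equation}

\emph{Step 2: the derivatives in $\xi$.} Let $q_i=pw_i^{p-1}$, so that $\nabla_{\xi_i}L_i=-\nabla_{\xi_i}q_i$. Insert \eqref{F} in the formula for $\nabla_{\xi_i}f$. By \eqref{errors}, \eqref{step1} and \eqref{step1b}, all the terms other than the one containing $\mathcal N$ are $\tO(\err)$. Hence that term is $\tO(\err)$ too. By \eqref{N} and \eqref{pw2}, this means that
\begin{equation}\label{step2}
\Big|\int(\nabla_{\xi_i}q_i)\,\phi^2\Big|\lesssim\err .
\end{equation}

\emph{Step 3: splitting $\phi$ among the subtori.} Define $\phi_i$ by $(\cK+\eps^2V)\phi_i=q_i\phi$. By \eqref{step1} and \eqref{pw2},
\begin{equation}\label{split}
\Big\|\phi-\sum_i\phi_i\Big\|\lesssim\err/r .
\end{equation}
We have $q_i\le Ce^{-\gamma y_i}$ and $\eps|\nabla y_i|\le1$. Testing the equation for $\phi_i$ against $e^{\gamma y_i}\phi_i$ gives $\|e^{\gamma y_i/2}\phi_i\|\le C\|\phi\|\lesssim r$. For $l\ne i$ it follows that $\|e^{-\gamma y_i/2}\phi_l\|\lesssim\Theta^{\gamma/2}r\lesssim r^{1+\gamma}$. Together with \eqref{split}, this gives
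\[
\|e^{-\gamma y_i/2}(\phi-\phi_i)\|\lesssim\err/r .
\]
Now $L_i\phi_i=q_i(\phi-\phi_i)$, and $q_i+|\nabla_{\xi_i}q_i|+|\nabla_{\xi_i}w_i|\lesssim e^{-\gamma y_i/2}$. So \eqref{step1} and \eqref{step2} imply
\[
\|L_i\phi_i\|+\|\Pi_i\phi_i\|\lesssim\err/r,\qquad\big|\langle(\nabla_{\xi_i}L_i)\phi_i,\phi_i\rangle\big|\lesssim\err .
\]
By \eqref{key}, $\|\phi_i\|^2\lesssim\err$. Hence $\|a\|^2\le\|\phi\|^2\lesssim\err$ by \eqref{split}. With \eqref{step1} and \eqref{step1b}, this proves (ii).

\emph{Proof of} (iii). Let $c=\max_i\|\Pi_ia\|$. The last equation in \eqref{grad} gives $\|\Pi_i\mathcal F\|\lesssim rc$. The first one and \eqref{errors} give $\|\Pi_i\mathcal F+\Pi_ia\|\lesssim r^2c$. Thus $c\lesssim rc$, and so $c=0$. Then $\mathcal F=0$, that is, $u=w+\phi$ solves
\[
-\eps^2\Delta u+(1+\theta+\eps^2V)u=(u^+)^p,\qquad\|u\|^2=\rho\eps^{\frac4{p-1}} .
\]
Since $u$ is bounded and nonzero, it is positive by the maximum principle, and therefore smooth. Rescaling gives \eqref{P}.
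\end{proof}

\subsection{Existence of a critical point}

The next lemma makes no assumption on the Hessian of $f$.

\begin{lemma}\label{topo}
Let $X$ be a flat torus, $n\ge1$, $P\ge1$ and $0<\delta\le(10P(n+3))^{-2}$. Let $\Theta\ge0$ be a smooth function on $X$ with $|\nabla\Theta|\le P\Theta$ and $\Theta(\xi^*)\le\delta$ for some $\xi^*$. On $X\times\R^n$ put $\Xi=\Theta(\xi)+|\zeta|^2$. Let $f$ be of class $C^{1,1}$ near $\mathcal U=\{\Xi\le4\}$, and assume that on $\mathcal U$
\[
|f(\xi,\zeta)-f(\xi,-\zeta)|\le\delta,\qquad|f(\xi,0)+\Theta/2|\le\delta,\qquad\Xi\le P\big(|\nabla f|+f^-+\delta\big).
\]
Then $f$ has a critical point in $\mathcal U$.
\end{lemma}

\begin{proof}
Suppose it has none. Put $\beta=(n+3)\delta$ and $\iota(\xi,\zeta)=(\xi,-\zeta)$.

\emph{Step 1: a deformation.} Let $x$ satisfy $\Xi(x)\le2$ and $f(x)\le\beta$. For $s'\in[0,1]$, let $\Phi_{s'}(x)$ be the point reached from $x$ along the field $-\nabla f/|\nabla f|^2$ at time $s'(f(x)+\beta)^+\le2\beta$. A moving point has $f\ge-\beta$. Thus, wherever $1\le\Xi\le4$ along its path, we have $|\nabla f|\ge1/(2P)$ and $|\nabla\Xi|\le8P$. So $\max\{\Xi,1\}$ increases by at most $32P^2\beta\le1/(n+1)$. Hence $\Phi$ is well defined and continuous. It does not increase $f$, it fixes the points where $f\le-\beta$, and $f\circ\Phi_1\le-\beta$.

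\emph{Step 2: deforming and reflecting.} Let $X_0=\{\Theta\le1\}$. We define continuous maps $h_i:X_0\times[-1,1]^i\to\mathcal U$, for $0\le i\le n+1$, by $h_0(\xi)=(\xi,0)$ and
\[
h_{i+1}(\xi,s,s')=
\begin{cases}
\Phi_{s'}\big(h_i(\xi,s)\big)&\text{if }s'\ge0,\\
\iota\,\Phi_{-s'}\big(h_i(\xi,-s)\big)&\text{if }s'\le0 .
\end{cases}
\]
The reflection $\iota$ preserves $\Xi$ and changes $f$ by at most $\delta$. So, by induction, the maps are well defined and satisfy:
\begin{itemize}
\item $h_i(\xi,-s)=\iota h_i(\xi,s)$, and $h_i(\xi,s)=(\xi,0)$ if $s=0$ or $\Theta(\xi)=1$;
\item $\Xi\circ h_i\le1+\frac i{n+1}$ and $f\circ h_i\le(i+1)\delta$;
\item $f\circ h_i\le-\beta+i\delta$ when $s$ lies on the boundary of $[-1,1]^i$.
\end{itemize}
Let $\mathcal C=[-1,1]^{n+1}$, and extend $h=h_{n+1}$ to $X\times\mathcal C$ by $h(\xi,s)=(\xi,0)$ for $\xi\notin X_0$. We have $f(\xi^*,0)\ge-\frac32\delta$, while $f\circ h\le-2\delta$ on $X_0\times\partial\mathcal C$. Therefore $h$ omits the value $(\xi^*,0)$ on $X\times\partial\mathcal C$.

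\emph{Step 3: a Borsuk--Ulam argument.} Lifting to the universal cover of $X$, write $h(\xi,s)=(\xi+h'(\xi,s),h''(\xi,s))$. The maps $h'$ and $h''$ are periodic in $\xi$ and vanish at $s=0$. Moreover $h'$ is even in $s$ and $h''$ is odd. On $B\times\mathcal C$, with $B$ a large ball, consider
\[
\Psi(\xi,s)=\big(\xi-\xi^*+h'(\xi,s),\ (h''(\xi,s),0)\big)\in\R^{\dim X}\times\R^{n+1}.
\]
This map has no zero on the boundary and takes values in a hyperplane. So its degree is $0$.

On the other hand, approximate $h'$ and $h''$ by smooth maps with the same properties. Then add to $\Psi$ the term $(|s|^2c,Es)$, for a small vector $c$ and a small matrix $E$. The only zero with $s=0$ is $(\xi^*,0)$, and it is non-degenerate for almost every $E$. For $s\ne0$ the perturbed map is a submersion in $(c,E)$. By Sard's theorem, all the other zeros are non-degenerate for almost every $(c,E)$. They come in pairs $(\xi,\pm s)$, so the degree is odd. This is a contradiction.
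\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{profile}]
Given $s>0$, fix $\ell>2b(s+1)$. For $\Lambda$ large let $R=\lceil(\Lambda+1)^{1/(2b)}\rceil$. The values of $t$ for which $\eps^{-2}$ lies in the middle third of $(\Lambda,\Lambda+\Lambda^{-s})$ form a subinterval of $[1,2]$, of length at least $cR^{-2b(s+1)}$. By Proposition \ref{transv}, \eqref{key} holds for one of them.

We apply Lemma \ref{topo} to the functions $r^{-2}f(\xi,r\zeta)$ and $r^{-2}\Theta$. By \eqref{Theta} and Proposition \ref{reduced}, its inequalities hold with
\[
n=\dim H+1\le R^C,\qquad P=R^C,\qquad\delta=R^Cr^\gamma,
\]
where $C$ is independent of $K$. We now fix $K>2\ell$ so large that $\delta\le(10P(n+3))^{-2}$. Then $f$ has a critical point with $\Xi\le4r^2$, and Proposition \ref{reduced}(iii) provides a smooth solution $(\lambda,v)$ of \eqref{P}. Since $|\lambda-\eps^{-2}|\le2r\eps^{-2}=o(\Lambda^{-s})$, Theorem \ref{main} is proved.

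Let $\Gamma=\bigcup_i\Sigma_i$. The union is disjoint by \eqref{Theta}. We have $w+\phi=\max_iw_i+\tO(r)$, so the uniform asymptotics follows from Lemma \ref{tube}(i). Next, $\|w_i\|^2=(\sigma+o(1))\eps^j|\Sigma_i|$, and Lemma \ref{tuning} gives $\eps^d\mathcal H^{N-j}(\Gamma)\to\rho/\sigma$.

Finally, fix $m\in\Z^N\setminus\{0\}$. By Lemma \ref{div}, $e^{2\pi\mathrm i\,m\cdot x}$ has mean zero on each $\Sigma_i$, so its integral against $w_i^2$ is $o(\|w_i\|^2)$. Since $v^2-\eps^{-\frac4{p-1}}\sum_iw_i^2=\tO(r)$, every nonzero Fourier mode of $v^2$ tends to zero. Hence $v^2\,dx\rightharpoonup\rho\,dx$.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{W}. Let $\cA$ be the algebra of the families, indexed by large $R$, of smooth functions of $(t,\tau,z,Y)$ each of whose derivatives is bounded by $C(1+|Y|)^C$. The constant $C$ may depend on the derivative, but not on $R$. Let $\cA_0$ be the subalgebra of the functions independent of $Y$. The quotients $\partial^\beta U/U$ and the function $U^{p-1}$ belong to $\cA$. We need two linear facts.

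\smallskip
\emph{(a) If $h\in U\cA$ is orthogonal in $Y$ to $\ker L_0$, then $L_0\psi=h$ has a solution $\psi\in U\cA$.}

Indeed, take the solution orthogonal to $\ker L_0$. For each $n\ge1$ we have $L_0(|Y|^nU)\ge n|Y|^{n-1}U$ outside a large ball, because $U'/U\to-1$. Local elliptic estimates and the maximum principle then give $|\psi|\le C(1+|Y|)^CU$. The derivatives in $Y$ are controlled by interior estimates, and the other derivatives commute with $L_0$.

\smallskip
\emph{(b) If $c\in\cA_0$ has mean $\bar c$ in $z$, there is $\beta\in\eps^{-1/4}\cA_0$ such that $\Delta_F\beta-c+\bar c\in R^{-n}\cA_0$ for every $n$.}

Indeed, divide the Fourier coefficients of $c$ with $0<|m|\le R/4$ by $-4\pi^2|m_F|^2$, and discard the others. The claim follows from Lemma \ref{div} and $R^{2j}\le C\eps^{-1/4}$.

\begin{proof}[Proof of Proposition \ref{W}]
Let $\chi(Y)=\chi_0(Y/\log^2R)$. For $\psi\in U\cA$ and a shift $\alpha\in\eps^{3/4}\cA_0^j$, we set
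\[
W(z,Y)=(U+\eps^2\chi\psi)\big(z,Y-\alpha(z)\big).
\]
Every derivative of $\chi\psi/U$ is bounded by a power of $\log R$. Hence $W=U(1+g)$, where $g$ and all its derivatives are $O(\eps^{3/4})$, uniformly in $Y$. A direct computation gives
\begin{equation}\label{residual}
\eps^{-2}\mathcal E(W)(z,Y+\alpha)=\mathcal S+L_0\big((\chi-1)\psi\big),\qquad
\mathcal S=L_0\psi+\Delta_F\alpha\cdot\nabla U+V(z)U+\mathcal R .
\end{equation}
Here, with $\widetilde V=V(z+\eps\mathsf O(Y+\alpha))$ and $\mathcal D=\nabla_F-\sum_l\nabla_F\alpha_l\,\partial_{Y_l}$,
\begin{align*}
\mathcal R={}&\big(\widetilde V-V(z)\big)U-\sum_{l,l'}\nabla_F\alpha_l\cdot\nabla_F\alpha_{l'}\,\partial_{ll'}U+\eps^2(\widetilde V-\mathcal D\cdot\mathcal D)(\chi\psi)\\
&-\eps^{-2}\big[(U+\eps^2\chi\psi)^p-U^p-p\eps^2U^{p-1}\chi\psi\big].
\end{align*}
The term $L_0((\chi-1)\psi)$ belongs to $U\cA$ and vanishes for $|Y|\le\log^2R$. So it is $O(R^{-n}e^{-|Y|/2})$ for every $n$, with all its derivatives. By inspection, $\mathcal R\in\eps U\cA$. Moreover, if $\psi$ and $\alpha$ are changed by elements of $\eps^\kappa U\cA$ and $\eps^\kappa\cA_0^j$, with $\kappa\ge3/4$, then $\mathcal R$ changes by an element of $\eps^{\kappa+3/4}U\cA$.

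We claim that for every $n\ge2$ we can choose $\psi$ and $\alpha$ so that $\mathcal S\in\eps^{n/2}U\cA$. For $n=2$ take $\alpha=0$ and solve $L_0\psi=-V(z)U$ by (a). Assume the claim for some $n$, and write
\[
\mathcal S=\mathcal S^\perp+c\cdot\nabla U,\qquad c\in\eps^{n/2}\cA_0^j,\qquad\mathcal S^\perp\perp\ker L_0 .
\]

The only obstruction to improving $\mathcal S$ is the mean $\bar c$, and we show that it is automatically of higher order. The operators $D_l$ in \eqref{D} have constant coefficients and annihilate $V(z+\eps\mathsf OY)$. Therefore
\[
\int_{\T^N\times\R^j}\mathcal E(W)\,D_lW\,dz\,dY=0 .
\]
Since $(D_lW)(z,Y+\alpha)-\partial_lU\in\eps U\cA$, this identity and \eqref{residual} give $\bar c\in\eps^{n/2+1}\cA_0^j$.

Now replace $\psi$ by $\psi-L_0^{-1}\mathcal S^\perp$, using (a). Replace $\alpha$ by $\alpha-\beta$, where $\beta\in\eps^{n/2-1/4}\cA_0^j$ is obtained from $c$ by (b). The new $\mathcal S$ is the sum of $\bar c\cdot\nabla U$, of a term of arbitrarily high order, and of the change in $\mathcal R$. It thus belongs to $\eps^{(n+1)/2}U\cA$, and the claim follows.

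For each $n$ we have obtained a function $W^{(n)}=U(1+g^{(n)})$. All the derivatives of $g^{(n)}$ are $O(\eps^{3/4})$, and all those of $\mathcal E(W^{(n)})$ are $O(\eps^{2+n/2}e^{-|Y|/2})$. Choose an increasing sequence $R_n\to\infty$ such that, for $R\ge R_n$, the derivatives of order at most $n$ are bounded by $\eps^{1/2}$ and $\eps^{n/2}e^{-|Y|/2}$ respectively. Then $W=W^{(n)}$ for $R_n\le R<R_{n+1}$ has the required properties.
\end{proof}

\end{document}
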